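\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title[Self-similar expansion of isolated star clusters]{Self-similar expansion of isolated star clusters:\\ H\'enon's homologous solution for an arbitrary mass spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the orbit-averaged Fokker--Planck--Poisson system for an isolated star cluster has a self-similar solution of finite mass and energy, with radius proportional to $t^{2/3}$, for every distribution of stellar masses with compact support in $(0,\infty)$. For equal masses this is the homologous model that H\'enon computed numerically in 1965. We also prove that every such solution has an isothermal cusp $r^{-2}$ with an energy source at its centre, a halo of density $r^{-9/4}e^{-k\sqrt r}$, and a monotone pattern of mass segregation.
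\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

The slow evolution of a globular star cluster under gravitational encounters is commonly described by the orbit-averaged Fokker--Planck equation, introduced by H\'enon in 1961 \cite{Hen61}. The cluster is assumed to be spherical, isotropic in velocity and at each instant in dynamical equilibrium. Its phase space density then depends on position and velocity only through the energy $E=\frac12|v|^2+U(t,r)$, where $U$ is the gravitational potential. Let the probability measure $\mu(\mathrm dm)$ give the fraction of the total mass carried by stars of individual mass $m$, and let $f(t,E,m)\mu(\mathrm dm)$ be the mass density of these stars in phase space. In suitable units $f$ obeys
\begin{equation}\label{eq:FP}
\partial_EQ\,\partial_tf-\partial_tQ\,\partial_Ef=\partial_E\bigl(mMf+D\,\partial_Ef\bigr),\qquad E<0,
\end{equation}
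and $f=0$ for $E\geq0$. Omitting the variable $t$, the coefficients are given by
\begin{gather}
F(E)=\int f\de\mu,\qquad W(E)=\int mf\de\mu,\qquad G(E)=\int_E^\infty W,\label{eq:FWG}\\
Q(E)=\frac13\int_0^\infty\bigl(2E-2U(r)\bigr)_+^{3/2}r^2\de r,\qquad
M(E)=\int_{-\infty}^EFQ',\qquad D(E)=\int_{-\infty}^EGQ',\label{eq:QMD}
\end{gather}
and the potential solves Poisson's equation without a point mass at the origin:
\begin{equation}\label{eq:poisson}
r^2U'(r)=\int_0^r\rho(z)z^2\de z,\qquad \rho(r)=\cR(U(r)),\qquad \cR(u):=\int_u^\infty\sqrt{2(E-u)}\,F(E)\de E.
\end{equation}
Up to constant factors, $Q(E)$ is the volume of phase space below the energy $E$ and $M(E)$ is the mass contained in it. The physical background is explained in \cite{BT08}; for the form of the equation with several masses see, for instance, \cite{Vas17}.

A basic problem for this system is to describe what happens after the core of the cluster has collapsed. H\'enon proposed that the evolution becomes self-similar, or \emph{homologous}. For stars of equal mass he computed such solutions numerically, first for a cluster truncated by a tidal field \cite{Hen61} and then for an isolated cluster \cite{Hen65}. The isolated cluster keeps its mass and expands like $t^{2/3}$. Its density is infinite at the centre, and the expansion is fed by a flux of energy out of the singularity, which he attributed to binary stars. The idea that this flux adjusts to the needs of the whole cluster \cite{Hen75} is now called H\'enon's principle \cite{Heg14}. Further self-similar solutions were later computed for gaseous models \cite{LBE80,Goo84} and for \eqref{eq:FP} itself \cite{HS88,Ito20}. These works are numerical or formal, and we know of no existence proof for the isolated homologous model, even for equal masses.

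For unequal masses it is not clear that a self-similar solution should exist at all. Heavy stars sink to the centre, and Spitzer \cite{Spi69} argued that they cannot reach equipartition with the light ones if they are sufficiently abundant. In \cite{Hen61} a second mass is included only as a sparse test population. Giersz and Heggie \cite{GH96} were therefore surprised to find in $N$-body simulations that mass segregation essentially stops after core collapse and that all components then expand together; in \cite[Section~3.2]{GH96} they point out that this lacks a theoretical explanation. Self-similar scalings also appear in two-component Fokker--Planck computations \cite{KLG98}. On the other hand, it has recently been argued on the basis of a gaseous model that a mass spectrum makes evolution with a single scale structurally unstable \cite{Pav26}.

In this paper we prove that \eqref{eq:FP}--\eqref{eq:poisson} has an exactly self-similar solution for every mass spectrum that is bounded away from $0$ and $\infty$. There is no condition on the ratio of the masses or on their abundances. We also show that the structure H\'enon found at the centre and in the halo is shared by all self-similar solutions of finite mass.

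\medskip
\subsection*{Self-similar solutions}
A change of the unit of stellar mass only rescales time in \eqref{eq:FP}. We may thus assume that
\begin{equation}\label{eq:mu}
\mu\text{ is a probability measure on }[a,1]\text{ for some }a\in(0,1],\qquad 1\in\supp\mu.
\end{equation}
Equal masses correspond to $\mu=\delta_1$. We look for solutions of the form
\begin{equation}\label{eq:ansatz}
f_S(t,E,m)=t^{-1}f(t^{2/3}E,m),\qquad U_S(t,r)=t^{-2/3}U(t^{-2/3}r).
\end{equation}
For these, $Q$, $M$ and $D$ carry the factors $t$, $1$ and $t^{-2/3}$, and \eqref{eq:FP} becomes
$-\partial_E(Qf)=\partial_E(mMf+D\partial_Ef)$. We integrate once. The constant of integration is the rate at which stars are created or removed at the centre, and we set it to zero. This gives
\begin{equation}\label{eq:profile}
D\,\partial_Ef+(mM+\lambda Q)f=0
\end{equation}
with $\lambda=1$. It will be convenient to allow other values $\lambda>0$ during the construction.

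\begin{definition}\label{def:profile}
A \emph{self-similar profile} is a pair $(U,f)$ with the following properties. The function $U\in C^2(0,\infty)$ is increasing, with $U(\infty)=0$ and $U_0:=U(0^+)\in[-\infty,0)$. The function $f:(U_0,0)\times[a,1]\to(0,\infty)$ is measurable and $C^1$ in $E$, and $F$, $M$, $D$ are finite on $(U_0,0)$. Equations \eqref{eq:poisson} and \eqref{eq:profile} hold with $\lambda=1$, and
\begin{equation}\label{eq:normal}
\int_{U_0}^0f(E,m)Q'(E)\de E=1\qquad\text{for $\mu$-almost every }m.
\end{equation}
\end{definition}

Condition \eqref{eq:normal} says that the total mass is one and that the mass spectrum is $\mu$. Nothing is assumed about the behaviour at the centre; in particular, a regular core is allowed.

\begin{remark}[Scaling]\label{rm:scaling}
Suppose that $(U,f)$ solves \eqref{eq:poisson} and \eqref{eq:profile} for $E<E_\infty:=U(\infty)<\infty$, with some $\lambda>0$ and total mass $\cM$. For $\alpha,\ell>0$ the pair
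\[
\alpha\bigl(U(r/\ell)-E_\infty\bigr),\qquad \alpha^{-1/2}\ell^{-2}f(E_\infty+E/\alpha,m)
\]
solves the same equations for $E<0$, with coefficient $\alpha^{-1/2}\ell^{-2}\lambda$ and mass $\alpha\ell\cM$. One choice of $\alpha$ and $\ell$ makes both numbers equal to one.
\end{remark}

\medskip
\subsection*{Main result}
We denote the spatial density of the stars of mass $m$, the kinetic energy, and the heat flux through the surface of energy $E$ by
\[
\rho_m(r):=\int_{U(r)}^0\sqrt{2(E-U(r))}\,f(E,m)\de E,\qquad K:=\frac32\int_{U_0}^0FQ,\qquad H:=FD-GM.
\]

\begin{theorem}\label{thm:main}
For every $\mu$ satisfying \eqref{eq:mu} there exists a self-similar profile. Moreover, every self-similar profile has $U_0=-\infty$ and the following properties.
\begin{enumerate}
\item[(i)] There is $\theta>0$ such that, for all $m\in[a,1]$,
\[
rU'(r)\to2\theta,\qquad r^2\rho(r)\to2\theta,\qquad \rho_m(r)=r^{-2m+o(1)}\qquad\text{as }r\to0.
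\]
\item[(ii)] With $k=\pi/(6\sqrt2\,D(0))$ and constants $B(m)>0$,
\[
\rho_m(r)\sim B(m)\,r^{-9/4}e^{-k\sqrt r}\qquad\text{as }r\to\infty.
\]
\item[(iii)] The kinetic energy $K$ is finite and the total energy is $-K$. The flux $H$ decreases from $\frac23K$ at $E=-\infty$ to $0$ at $E=0$, and
\begin{equation}\label{eq:second}
\frac{M}{D}\bigl(U(r)\bigr)=\frac1\theta+\frac{\sqrt{3\pi}}{8}\,\frac{K}{\theta^{5/2}}\,r+o(r)\qquad\text{as }r\to0.
\end{equation}
\item[(iv)] If $m>m'$, then $\rho_m/\rho_{m'}$ is strictly decreasing in $r$, from $+\infty$ to a positive limit.
\end{enumerate}
\end{theorem}

For $\mu=\delta_1$ the asymptotics in (i) and (ii) have the form predicted by the formal expansions in \cite{Hen61,Hen65}. Statement (iii) is H\'enon's principle for the solution \eqref{eq:ansatz}: its energy is $-Kt^{-2/3}$, and the time derivative $\frac23Kt^{-5/3}$ is exactly the heat flux that leaves the centre. By (iv) the masses are segregated, in a pattern that depends only on $t^{-2/3}r$. This is the regime observed in \cite{GH96}.

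We do not prove that the profile is unique, as H\'enon's computations suggest for equal masses, nor that it attracts other solutions. The tidally limited model of \cite{Hen61} is not covered either, since the monotonicity of $H$ on which we rely is not evident there.

The proof of Theorem~\ref{thm:main} is divided among Theorems~\ref{thm:fixedpoint}, \ref{thm:limit}, \ref{thm:centre} and~\ref{thm:halo}, which are put together at the end of Section~\ref{sect:halo}. Section~\ref{sect:heur} rewrites the equation in terms of $H$ and explains the strategy. In Section~\ref{sect:fixedpoint} we solve a truncated problem with Schauder's theorem and remove the truncation, using estimates that are proved in Section~\ref{sect:estimates}. Sections~\ref{sect:centre} and~\ref{sect:halo} treat an arbitrary profile near $r=0$ and $r=\infty$. The first of these is the more delicate, because we must exclude that the temperature becomes infinite at the centre.

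\section{Heuristics}\label{sect:heur}

We begin with some exact identities. Let $f$ solve \eqref{eq:profile} and put $b:=M/D$. Integration in $m$ gives
\begin{equation}\label{eq:Fprime}
F'=-bW-\lambda\frac{QF}{D}.
\end{equation}
Since $M'=FQ'$, $D'=GQ'$ and $G'=-W$, it follows that
\begin{equation}\label{eq:Hb}
H'=-\lambda QF,\qquad b'=\frac{HQ'}{D^2}.
\end{equation}
These two equations have the same form for every mass spectrum. Furthermore \eqref{eq:profile} can be integrated:
\begin{equation}\label{eq:explicit}
f(E,m)=A(m)\,e^{-m\tau(E)-\sigma(E)},\qquad \tau'=b,\quad\sigma'=\lambda\frac QD.
\end{equation}
Thus $b$ is an inverse temperature common to all the stars, and the amplitude $A(m)$ is determined by \eqref{eq:normal}. We will also use the function $S(E):=\int_{-\infty}^EFQ$, for which Fubini's theorem gives
\begin{equation}\label{eq:DS}
D=\int_{-\infty}^EWQ+QG\geq aS.
\end{equation}

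The rest of this section is formal. Near the centre one expects the singular isothermal sphere, for which $b$ is constant and
\[
F\asymp G\asymp r^{-2},\qquad Q\asymp r^3,\qquad M\asymp D\asymp r\qquad\text{at }E=U(r).
\]
The two terms in $H=FD-GM$ are then of order $1/r$, while their difference tends to a finite limit $L$. An iteration based on the formula $b=M/D$ would have to reproduce this cancellation. If instead we prescribe $L$ and compute $H$ and $b$ from \eqref{eq:Hb}, we find $b=b(-\infty)+O(Lr)$. For small $L$ the solution is therefore nearly isothermal up to $r\asymp1$. Taking $L$ small costs nothing, because by Remark~\ref{rm:scaling} it amounts to a choice of units.

Further out there is no small parameter, and we use Poisson's equation instead. It forces $F\lesssim r^{-3/2}$ and $D\lesssim r$, so that $H\leq FD\lesssim r^{-1/2}$. Hence the flux $L$ has to be absorbed within a bounded radius. By \eqref{eq:Hb} this gives a lower bound on $\lambda$, and the factor $e^{-\sigma}$ in \eqref{eq:explicit} then produces a decay like $e^{-\sqrt r/C}$.

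\section{Construction of a profile by a fixed point argument}\label{sect:fixedpoint}

We first solve a problem in which the equations are modified for $r<1/n$ and $r>n$, and then let $n\to\infty$. The estimates needed on the way are stated and proved in Section~\ref{sect:estimates}.

\subsection*{Parameters and function space}
In this section and the next, $C$ and the constants implied by $\lesssim$ and $\asymp$ depend only on $a$. There are two parameters, $n\geq n_0$ and $L>0$. The numbers $n_0$ and $L$ are fixed in Lemmas~\ref{lem:potential} and~\ref{lem:L} and depend only on $a$.

Let $\cX$ be the set of pairs $(F,W)$ of nonnegative left-continuous functions on $\R$ such that
\begin{gather}
e^{aE}F\text{ and }W\text{ are nonincreasing on }\R,\qquad aF\leq W\leq F,\label{eq:X1}\\
e^{2E}F\text{ is nondecreasing on }(-\infty,1),\qquad F(0)=1.\label{eq:X2}
\end{gather}
This set is convex and contains $(e^{-E},e^{-E})$. Each of its elements satisfies $F\leq\max\{e^{-2E},e^{-aE}\}$, and on $(-\infty,1)$ the function $F$ is continuous and at least $e^{-2}$. By Helly's theorem and dominated convergence, $\cX$ is compact in $L^1(\R;\min\{1,e^{3E}\}\de E)^2$.

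\subsection*{The truncated problem}
Given $(F,W)\in\cX$, define $G$ and $\cR$ by \eqref{eq:FWG} and \eqref{eq:poisson}. We associate with it the continuous potential $U$ determined by
\begin{equation}\label{eq:Un}
\begin{aligned}
r^2\cR(U(r))&=2&&\text{for }r\leq1/n,\\
(r^2U')'&=r^2\cR(U)&&\text{for }r>1/n,\qquad rU'(r)\to2\ \text{ as }r\downarrow1/n.
\end{aligned}
\end{equation}
By Lemma~\ref{lem:potential}, $U$ is well defined and strictly increasing, $U(0^+)=-\infty$, and $E_*:=U(n)>1$. For $E<U(\infty)$ we define $Q$, $M$, $D$ and $S$ as before; they are finite by Lemma~\ref{lem:moments}. Guided by \eqref{eq:Hb} and \eqref{eq:explicit}, we then \emph{define}
\begin{equation}\label{eq:defs}
\begin{gathered}
\lambda:=\frac{L}{S(E_*)},\qquad H:=L-\lambda S,\qquad b(E):=1+\int_{-\infty}^E\frac{HQ'}{D^2},\\
\tau(E):=\int_0^Eb,\qquad\sigma(E):=\lambda\int_0^E\frac QD,\qquad g(E,m):=e^{-m\tau(E)-\sigma(E)}.
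\end{gathered}
\end{equation}
At this stage we do not claim that $H=FD-GM$ or that $b=M/D$. Note that $0\leq H\leq L$ for $E\leq E_*$, and that $H(E_*)=0$. To obtain the prescribed mass spectrum we introduce the probability measure
\begin{equation}\label{eq:nu}
\nu(\mathrm dm):=\frac{Z(m)^{-1}\mu(\mathrm dm)}{\int Z^{-1}\de\mu},\qquad Z(m):=\int_{U(1/n)}^{E_*}g(E,m)Q'(E)\de E.
\end{equation}
Finally we set
\begin{equation}\label{eq:T}
T_n[F,W](E):=\mathbf 1_{\{E\leq E_*\}}\Bigl(\int g(E,m)\,\nu(\mathrm dm),\ \int m\,g(E,m)\,\nu(\mathrm dm)\Bigr).
\end{equation}

\begin{theorem}[Fixed point]\label{thm:fixedpoint}
For every $n\geq n_0$ the map $T_n$ has a fixed point in $\cX$. Every fixed point satisfies
\begin{equation}\label{eq:defect}
M=bD+\kappa Q\quad\text{on }(-\infty,E_*],\qquad\text{where }0<\kappa:=F(E_*)\lesssim n^{-3/2}.
\end{equation}
Moreover, with $r_0\asymp1$ defined by $U(r_0)=0$,
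\begin{equation}\label{eq:uniform}
\lambda\asymp1,\qquad F(U(r))\lesssim e^{-\sqrt r/C}\quad\text{for }r\geq r_0.
\end{equation}
\end{theorem}

\begin{proof}
We have $g(0,m)=1$ and $-\partial_E\log g=mb+\lambda Q/D$. This quantity is at least $a$ for $E\leq E_*$, because $b\geq1$ there. It is at most $2$ for $E\leq1$ by Lemma~\ref{lem:L}. Hence $T_n[F,W]$ satisfies \eqref{eq:X1} and \eqref{eq:X2}. The map $T_n$ is continuous by Lemma~\ref{lem:cont}, so Schauder's theorem provides a fixed point.

At a fixed point we have $F'=-bW-\lambda QF/D$ for $E<E_*$. By \eqref{eq:defs},
\[
(bG)'=\frac{HGQ'}{D^2}-bW,\qquad\Bigl(\frac HD\Bigr)'=-\lambda\frac{QF}{D}-\frac{HGQ'}{D^2}.
\]
Thus $F-bG-H/D$ is constant. Since $G$ and $H$ vanish at $E_*$,
\begin{equation}\label{eq:kappa}
F-bG-\frac HD=\kappa\qquad\text{on }(-\infty,E_*].
\end{equation}
Consequently $(M-bD)'=(F-bG-H/D)Q'=\kappa Q'$. The functions $M$, $bD$ and $Q$ tend to zero at $-\infty$, which proves the identity in \eqref{eq:defect}. The bound on $\kappa$ is \eqref{eq:outer} at $r=n$.

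By \eqref{eq:kappa}, \eqref{eq:outer} and \eqref{eq:upper},
\[
H(U(r))\leq(FD)(U(r))\lesssim r^{-1/2}\qquad\text{for }r_0\leq r\leq n.
\]
As $H(U(n))=0$, there is a radius $r\leq\min\{C,n\}$ at which $H\leq L/2$, that is, $\lambda S\geq L/2$. There $S\lesssim1$ by \eqref{eq:upper}, so that $\lambda\gtrsim1$. The opposite bound is in Lemma~\ref{lem:L}. Now \eqref{eq:DS} and $G(E_*)=0$ give $D\leq D(E_*)\leq S(E_*)=L/\lambda\lesssim1$. Together with \eqref{eq:outer} and \eqref{eq:Qlower} this yields
\[
\frac{\mathrm d}{\mathrm dr}\sigma(U(r))=\lambda\frac{QU'}{D}\gtrsim r^{3/2}r^{-2}\qquad\text{for }r_0\leq r\leq n.
\]
Since $F\leq e^{-\sigma}$ on $[0,E_*]$ and $F=0$ beyond $E_*$, we obtain \eqref{eq:uniform}.
\end{proof}

\begin{theorem}[Existence]\label{thm:limit}
There exists a self-similar profile.
\end{theorem}

\begin{proof}
Let $(F_n,W_n)$ be a fixed point of $T_n$, and mark the associated quantities with the index $n$.

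\medskip\noindent\textit{Step 1: the potential.}
Along a subsequence, $(F_n,W_n)\to(F,W)$ in $\cX$, $\lambda_n\to\lambda>0$, and $\nu_n$ converges weakly to a probability measure $\nu$ on $[a,1]$. Then $\cR_n\to\cR$ locally uniformly. By Lemma~\ref{lem:potential}, $U_n$ vanishes at a radius comparable to one, and
\[
\min\{r^{-1},r^{-2}\}\lesssim U_n'(r)\lesssim r^{-1}.
\]
Using \eqref{eq:Un}, we may assume that $U_n\to U$ in $C^2_{\rm loc}(0,\infty)$. The limit satisfies the same bounds and $(r^2U')'=r^2\cR(U)$. In particular $U(0^+)=-\infty$ and $r^2U'\to0$ as $r\to0$, so \eqref{eq:poisson} holds.

Since $\cR_n\lesssim F_n$ by \eqref{eq:RG}, the decay \eqref{eq:uniform} implies $r^2U_n'\lesssim1$. Therefore $E_\infty:=U(\infty)$ is finite and $E_{*,n}=U_n(n)\to E_\infty$. It follows that $F=W=0$ on $(E_\infty,\infty)$.

\medskip\noindent\textit{Step 2: the equation.}
By Lemma~\ref{lem:cont}, the functions $Q_n$, $Q_n'$, $M_n$, $D_n$, $b_n$, $\tau_n$, $\sigma_n$ converge locally uniformly on $(-\infty,E_\infty)$, and the limits $Q$, $M$, $D$ are given by \eqref{eq:QMD}. From \eqref{eq:defect} we get $b=M/D$. Hence $g=e^{-m\tau-\sigma}$ solves \eqref{eq:profile}, and by \eqref{eq:T}
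\[
F=\int g\de\nu,\qquad W=\int mg\de\nu\qquad\text{on }(-\infty,E_\infty).
\]

\medskip\noindent\textit{Step 3: the mass spectrum.}
By \eqref{eq:nu} there are numbers $\cM_n>0$ such that for all $\varphi\in C([a,1])$
\begin{equation}\label{eq:spectrum}
\int_{U_n(1/n)}^{E_{*,n}}\Bigl(\int\varphi\,g_n\de\nu_n\Bigr)Q_n'\de E=\cM_n\int\varphi\de\mu.
\end{equation}
The inner integral is bounded by $\|\varphi\|_\infty F_n$. By \eqref{eq:upper} and \eqref{eq:uniform}, for small $\e$ and large $R\leq n$,
\[
\int_{-\infty}^{U_n(\e)}F_nQ_n'\lesssim\e,\qquad\int_{U_n(R)}^{E_{*,n}}F_nQ_n'\lesssim\int_R^\infty e^{-\sqrt r/C}r^2\de r.
\]
We can thus pass to the limit in \eqref{eq:spectrum}. The choice $\varphi=1$ shows that $\cM_n\to\cM:=M(E_\infty)\in(0,\infty)$, and general $\varphi$ gives
\[
Z(m)\,\nu(\mathrm dm)=\cM\,\mu(\mathrm dm),\qquad Z(m):=\int_{-\infty}^{E_\infty}g(E,m)Q'(E)\de E\in(0,\infty].
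\]
So $Z$ is finite almost everywhere for both measures, and $\nu=\cM Z^{-1}\mu$. Put $f:=\cM g/Z$ where $Z$ is finite, and $f:=g$ elsewhere. Then \eqref{eq:FWG} and \eqref{eq:profile} hold, and $\int fQ'\de E=\cM$ for $\mu$-almost every $m$. Remark~\ref{rm:scaling} turns $(U,f)$ into a self-similar profile.
\end{proof}

\section{Estimates for the truncated problem}\label{sect:estimates}

Throughout this section $(F,W)$ is an arbitrary element of $\cX$. By dominated convergence $\cR\in C^1(\R)$, with
\begin{equation}\label{eq:Rprime}
\cR(u)=\int_0^\infty\sqrt{2w}\,F(u+w)\de w,\qquad-\cR'(u)=\int_0^\infty\frac{F(u+w)}{\sqrt{2w}}\de w.
\end{equation}
Condition \eqref{eq:X1} shows that $e^{au}\cR(u)$ is nonincreasing and that $F(u+w)\leq e^{-aw}F(u)$. Therefore
\begin{equation}\label{eq:RG}
a\cR\leq-\cR'\lesssim F,\qquad G\leq F/a\qquad\text{on }\R.
\end{equation}
For $u\leq0$ and $0<w<1$, \eqref{eq:X2} gives $F(u+w)\geq e^{-2}F(u)$. Hence, for some $\Lambda=\Lambda(a)\geq1$,
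\begin{equation}\label{eq:RG2}
\cR\asymp G\asymp F,\qquad-\cR'\leq\Lambda\cR\qquad\text{on }(-\infty,0].
\end{equation}

We study Poisson's equation in logarithmic variables, as is customary for the isothermal sphere \cite{Cha39}:
\begin{equation}\label{eq:variables}
s=\log r,\qquad x=rU',\qquad y=r^2\cR(U),\qquad N=r^2U'=rx.
\end{equation}
A dot denotes $\mathrm d/\mathrm ds$. Wherever Poisson's equation holds, $N$ is nondecreasing and
\begin{equation}\label{eq:xy}
\dot x=y-x,\qquad\dot y=2y+r^2\cR'(U)\,x.
\end{equation}

\begin{lemma}\label{lem:potential}
There is $n_0=n_0(a)$ such that, for $n\geq n_0$, \eqref{eq:Un} defines a strictly increasing function $U$ on $(0,\infty)$. There are radii $1/n<r_0<r_1<n$ with $r_0\asymp r_1\asymp1$, $U(r_0)=0$ and $U(r_1)=1$. Moreover
\begin{align}
x+y&\lesssim1\ \text{ for all }r,\qquad x\asymp y\asymp1\ \text{ for }r\leq r_0,\label{eq:inner}\\
U'(r)&\gtrsim r^{-2},\qquad F(U(r))\lesssim r^{-3/2}\ \text{ for }r\geq r_0.\label{eq:outer}
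\end{align}
\end{lemma}

\begin{proof}
We have $\cR(0)\asymp1$, and we take $n_0$ so large that $2n_0^2>\cR(0)$ for all elements of $\cX$. On $(-\infty,0]$ the function $\cR$ has negative derivative, and it tends to $\infty$ at $-\infty$. So the first line of \eqref{eq:Un} defines $U<0$ on $(0,1/n]$, where $y=2$ and $x=-2\cR/\cR'\in[2/\Lambda,2/a]$. For $r>1/n$ the solution is increasing, so that $\cR(U)$ stays bounded and the solution is global.

For $r>1/n$, \eqref{eq:xy} and \eqref{eq:RG} give $\dot y\leq y(2-ax)$, with initial values $x=y=2$. Then $\frac{\mathrm d}{\mathrm ds}(3x-y)\geq-(3x-y)$, and so $y\leq3x$. This implies $\dot y\leq y(2-ay/3)$. Hence $y\leq6/a$, and $x\leq6/a$ by the equation for $x$.

As long as $U\leq0$, \eqref{eq:RG2} gives
\[
\frac{\mathrm d}{\mathrm ds}(\log y-\Lambda x)\geq2-\Lambda x-\Lambda(y-x)=2-\Lambda y.
\]
The right-hand side is positive whenever $\log y-\Lambda x<\log(2/\Lambda)-6\Lambda/a$. The initial value $\log2-2\Lambda$ lies above this threshold, so the threshold is never crossed. Thus $3x\geq y\gtrsim1$ while $U\leq0$. In particular $U$ vanishes at some $r_0$, and $r_0^2=y/\cR(0)\asymp1$. This proves \eqref{eq:inner}.

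For $r\geq r_0$ we have $N(r)\geq N(r_0)\gtrsim1$, which is the first bound in \eqref{eq:outer}. The monotonicity of $N$ also gives $U(2r)-U(r)\geq x(r)/2$. Since $F$ is nonincreasing,
\[
\frac{3x}{r^2}\geq\frac{y}{r^2}=\cR(U(r))\geq F(U(2r))\int_0^{x/2}\sqrt{2w}\de w=\frac13x^{3/2}F(U(2r)).
\]
Therefore $F(U(2r))\leq9N(r)^{-1/2}r^{-3/2}\lesssim r^{-3/2}$. As $F\leq1$ on $[0,\infty)$, the second bound in \eqref{eq:outer} follows. Because $F\geq e^{-2}$ on $(-\infty,1)$, this bound forces $U$ to reach the value $1$ at a radius $r_1\lesssim1$. We increase $n_0$ so that $n_0>r_1$ in all cases.
\end{proof}

\begin{lemma}\label{lem:moments}
At $E=U(r)$ we have
\begin{align}
&Q+Q'\lesssim r^3,\qquad M+D+S\lesssim r&&\text{for all }r>0,\label{eq:upper}\\
&Q\asymp Q'\asymp r^3,\qquad F\asymp G\asymp r^{-2},\qquad D\asymp S\asymp r&&\text{for }r\leq r_0,\label{eq:cusp}\\
&Q\gtrsim r^{3/2}&&\text{for }r\geq r_0.\label{eq:Qlower}
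\end{align}
\end{lemma}

\begin{proof}
By definition,
\begin{equation}\label{eq:Qr}
Q=\frac13\int_0^r\bigl(2U(r)-2U(z)\bigr)^{3/2}z^2\de z,\qquad Q'=\int_0^r\bigl(2U(r)-2U(z)\bigr)^{1/2}z^2\de z.
\end{equation}
By \eqref{eq:inner}, $U(r)-U(z)\lesssim\log(r/z)$, and the reverse inequality holds if $r\leq r_0$. This gives the bounds on $Q$ and $Q'$ in \eqref{eq:upper} and \eqref{eq:cusp}. For $r\geq r_0$ and $z\leq r/2$ we have $U(r)-U(z)\gtrsim1/r$, whence \eqref{eq:Qlower}.

Fubini's theorem shows that
\begin{equation}\label{eq:Mr}
M(U(r))=\int_0^rz^2\int_{U(z)}^{U(r)}\sqrt{2(E-U(z))}\,F(E)\de E\de z\leq\int_0^ry\de z\lesssim r.
\end{equation}
By \eqref{eq:DS} and \eqref{eq:RG}, $aS\leq D\leq M/a$, and \eqref{eq:upper} is proved. For $r\leq r_0$, \eqref{eq:RG2} gives $F\asymp G\asymp y/r^2\asymp r^{-2}$. Integrating $GQ'$ and $FQ$ against $\mathrm dE=x\de r/r$ completes \eqref{eq:cusp}.
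\end{proof}

\begin{lemma}\label{lem:L}
We have $\lambda\lesssim L$, with a constant independent of $L$. There is a choice of $L=L(a)>0$ for which $b+\lambda Q/D\leq2$ on $(-\infty,1]$.
\end{lemma}

\begin{proof}
The two previous lemmas do not involve $L$. By \eqref{eq:cusp}, $S(E_*)\geq S(0)\gtrsim1$, so $\lambda\lesssim L$. Since $D$ is increasing and $r_1\asymp r_0$, we have $D\gtrsim r$ for all $r\leq r_1$. For such $r$, at $E=U(r)$,
\[
0\leq b-1\lesssim L\int_0^r\frac{z^3}{z^2}\frac{\mathrm dz}{z}=Lr,\qquad\lambda\frac QD\lesssim Lr^2.
\]
As $r_1\lesssim1$, it suffices to take $L$ small.
\end{proof}

\begin{lemma}\label{lem:cont}
Let $(F_j,W_j)\to(F,W)$ in $\cX$, and let $U_j$ be the potentials \eqref{eq:Un} for some parameters $n_j\geq n_0$. Assume that $U_j\to U$ locally uniformly in $(0,\infty)$. Then $Q_j$, $Q_j'$, $M_j$, $D_j$, $S_j$ converge, locally uniformly on $(-\infty,U(\infty))$, to the corresponding functions built from $(F,W,U)$. If $\lambda_j$ converges, the same is true of $b_j$, $\tau_j$, $\sigma_j$. In particular, $T_n$ is continuous on $\cX$.
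\end{lemma}

\begin{proof}
The exponential bound on elements of $\cX$ implies that $G_j\to G$ and $\cR_j\to\cR$ locally uniformly. Fix $R>0$. For $E\leq U(R)$ and large $j$, the integrals defining $Q_j$ and $Q_j'$ extend only over $r<2R$. Since $|U_j(r)|\lesssim1+|\log r|$, they converge uniformly by dominated convergence.

By \eqref{eq:cusp}, the region $E<U_j(\e)$ contributes $O(\e)$, uniformly in $j$, to each of the integrals defining $M_j$, $D_j$, $S_j$ and $b_j$. On $[U(\e),U(R)]$ the functions $D_j$ are bounded from below, and the integrands converge in $L^1$. This proves the convergence of these four functions, and that of $\tau_j$ and $\sigma_j$ follows.

If $n_j=n$ is fixed, then $U_j$ converges to the potential of $(F,W)$. On $(0,1/n]$ this follows from the convergence of $\cR_j^{-1}$, and for $r>1/n$ from continuous dependence in \eqref{eq:Un}. Hence $E_{*,j}\to E_*<U(\infty)$ and $\lambda_j\to\lambda$, and $Z_j\to Z$ uniformly on $[a,1]$. Thus $T_n[F_j,W_j]\to T_n[F,W]$ at every $E\neq E_*$, and therefore in $\cX$.
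\end{proof}

\section{Behaviour of the profiles at the centre}\label{sect:centre}

From now on $(U,f)$ is an arbitrary self-similar profile, $H=FD-GM$ and $b=M/D$. Constants may depend on the profile. We keep the variables \eqref{eq:variables}, and functions of $E$ are evaluated at $E=U(r)$. The goal of this section is the following.

\begin{theorem}[Isothermal cusp]\label{thm:centre}
We have $U_0=-\infty$ and $K<\infty$, and statement \textup{(i)} and expansion \eqref{eq:second} of Theorem~\ref{thm:main} hold.
\end{theorem}

We first record some elementary facts. By \eqref{eq:Fprime}, $F$ is decreasing, so that
\begin{equation}\label{eq:elem}
QF\leq M\leq1,\qquad G\leq|E|F,\qquad 0\leq D(0)-D(E)\leq|E|.
\end{equation}
By \eqref{eq:normal} and Fubini's theorem, $N(r)\uparrow1$ as $r\to\infty$. Hence $-1/r\leq U<0$ everywhere and $U\sim-1/r$ at infinity. Thus $Q\to\infty$ as $E\to0$, and \eqref{eq:elem} shows that $F$, $G$ and $H$ tend to zero. Now \eqref{eq:Hb} and \eqref{eq:DS} give
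\begin{equation}\label{eq:Hpos}
H(E)=\int_E^0FQ>0,\qquad L:=H(U_0^+)=S(0)=\tfrac23K\in(0,\infty).
\end{equation}
Consequently $b$ is increasing, and \eqref{eq:Fprime} yields
\begin{equation}\label{eq:gamma}
F(E+w)\leq e^{-ab(E)w}F(E)\quad\text{for }w\geq0,\qquad-\frac{F'}{F}\leq b\Bigl(1+\frac1F\Bigr).
\end{equation}

The main difficulty is to show that $b$ does not tend to zero at the centre. We measure $x$ and $y$ in units of the local temperature $1/b$, and set
\[
\xi:=bx,\qquad\eta:=by,\qquad\zeta:=\frac{H}{FD}=1-\frac{bG}{F}\in(0,1),\qquad\omega:=\frac{\dot b}{b}>0.
\]
With $\beta:=-\cR'/(b\cR)$, the system \eqref{eq:xy} becomes
\begin{equation}\label{eq:xieta}
\dot\xi=\eta-\xi+\omega\xi,\qquad\dot\eta=\eta\,(2+\omega-\beta\xi).
\end{equation}

\begin{lemma}\label{lem:pointwise}
There is a constant $\Lambda\geq1$ such that for all $r>0$
\begin{align}
&y\leq3x,\qquad Q\gtrsim r^3x^{3/2},\qquad xQ'\lesssim Q,\label{eq:p1}\\
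&\rho\lesssim Fb^{-3/2},\qquad\text{and }\ \beta\leq\Lambda\ \text{ if }\zeta\leq\tfrac12,\label{eq:p2}\\
&M\leq N\lesssim M+ry,\qquad\text{and }\ N\lesssim M\ \text{ if }y\leq x,\label{eq:p3}\\
&M^2\lesssim rD.\label{eq:p4}
\end{align}
Moreover, for $r\leq1$,
\begin{equation}\label{eq:p5}
\xi+\eta\lesssim1,\qquad\omega\lesssim\zeta\lesssim r\,\eta^{-7/2}.
\end{equation}
\end{lemma}

\begin{proof}
The density $\rho$ is decreasing in $r$. Hence $r^3\rho\leq3N$, that is $y\leq3x$, and $N/r^3$ is nonincreasing. It follows that $2U(r)-2U(z)\geq x(r)(1-z^2/r^2)$ for $z<r$, and \eqref{eq:Qr} gives $Q\gtrsim r^3x^{3/2}$. H\"older's inequality in \eqref{eq:Qr} gives
\begin{equation}\label{eq:holder}
Q'\leq Q^{1/3}r^2,
\end{equation}
so that $Q'/Q\leq r^2Q^{-2/3}\lesssim1/x$. This proves \eqref{eq:p1}.

By \eqref{eq:Rprime} and \eqref{eq:gamma}, $\cR\lesssim Fb^{-3/2}$ and $-\cR'\lesssim Fb^{-1/2}$. For every $\delta>0$ we have $\int_E^0F\leq\delta F+\cR/\sqrt{2\delta}$. Optimizing in $\delta$,
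\begin{equation}\label{eq:interp}
G\leq\int_E^0F\lesssim F^{1/3}\cR^{2/3}.
\end{equation}
If $\zeta\leq\frac12$, then $G\geq F/(2b)$, so $\cR\gtrsim Fb^{-3/2}$ and $\beta\lesssim1$. This proves \eqref{eq:p2}.

The identity in \eqref{eq:Mr} shows that
\[
0\leq N-M=\int_0^rz^2\int_E^0\sqrt{2(E'-U(z))}\,F(E')\de E'\de z\leq\frac13r^3\rho+Q'\int_E^0F,
\]
where we used $\sqrt{E'-U(z)}\leq\sqrt{E'-E}+\sqrt{E-U(z)}$. With \eqref{eq:holder}, \eqref{eq:interp} and $QF\leq M$ we obtain
\[
N\leq M+\tfrac13ry+CM^{1/3}(ry)^{2/3}.
\]
Both claims in \eqref{eq:p3} follow by Young's inequality, since $y\leq x$ means $ry\leq N$.

Inequality \eqref{eq:p4} is a local virial theorem. For $z<r$ consider the density and the pressure of the stars with energy below $E$:
\[
\rho_<(z)=\int_{U(z)}^E\bigl(2E'-2U(z)\bigr)^{1/2}F\de E',\qquad P_<(z)=\frac13\int_{U(z)}^E\bigl(2E'-2U(z)\bigr)^{3/2}F\de E'.
\]
Then $P_<(z)=\int_z^r\rho_<U'$, and Fubini's theorem gives
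\begin{equation}\label{eq:virial}
3S(E)=3\int_0^rP_<z^2\de z=\int_0^r\rho_<(z)N(z)\,z\de z.
\end{equation}
Let $N_<(z)\leq N(z)$ be the mass of $\rho_<$ within radius $z$, so that $N_<(r)=M$. The last integral is at least $r^{-1}\int_0^rN_<N_<'=M^2/(2r)$, and \eqref{eq:DS} yields \eqref{eq:p4}.

Finally, \eqref{eq:p1} and \eqref{eq:p2} imply
\begin{equation}\label{eq:lowerFM}
F\gtrsim\eta\,b^{1/2}r^{-2},\qquad M\geq QF\gtrsim r\,\xi^{3/2}\eta/b\gtrsim r\,\eta^{5/2}/b.
\end{equation}
On the other hand $bM/r=M^2/(rD)\lesssim1$. Hence $\eta\lesssim1$, and $\xi=bN/r\lesssim bM/r+\eta\lesssim1$. For $r\leq1$ the function $b$ is bounded, and \eqref{eq:lowerFM} gives
\[
FD=FM/b\gtrsim\eta^{7/2}b^{-3/2}r^{-1}\gtrsim\eta^{7/2}r^{-1}.
\]
As $H\leq L$, this is the bound on $\zeta$. By \eqref{eq:Hb},
\[
\omega=\frac{xHQ'}{DM}=\zeta\,\frac{xFQ'}{M}\leq\zeta\,\frac{xQ'}{Q}\lesssim\zeta.\qedhere
\]
\end{proof}

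\begin{lemma}\label{lem:limsup}
We have $\limsup_{r\to0}\eta>0$.
\end{lemma}

\begin{proof}
Assume by contradiction that $\eta\to0$. We first show that $\xi\to0$ as well. Since $\dot N/N=y/x$, the function $N^2/r$ is nonincreasing on every interval where $y\leq x/2$. On such an interval $N^2/r\lesssim M^2/r\lesssim D$, by \eqref{eq:p3} and \eqref{eq:p4}. As $D\to0$ at the centre, no interval of this kind reaches $r=0$.

Given $r\leq1$, there is therefore a largest $r'\in(0,r]$ with $y(r')\geq x(r')/2$. If $r'=r$, then $\xi(r)\leq2\eta(r)$. Otherwise $y=x/2$ at $r'$, and $y\leq x/2$ on $[r',r]$. Using $\xi=NM/(rD)$, \eqref{eq:p3} and the monotonicity of $D$, we find
\[
\xi(r)\leq\frac{N^2}{rD}\Big|_r\leq\frac{N^2}{rD}\Big|_{r'}\lesssim\xi(r')=2\eta(r').
\]
In both cases $\xi(r)\lesssim\sup_{(0,r]}\eta$, so $\xi\to0$.

For $r\leq1$ the function $F$ is bounded from below, and \eqref{eq:gamma} gives $|\dot F|/F\lesssim\xi\to0$. Hence $F\lesssim r^{-1/4}$, and $\rho\leq F|U|^{3/2}\lesssim r^{-7/4}$. Then $U'\lesssim r^{-3/4}$, so that $U_0$ is finite. Since $F'/F$ is bounded near $U_0$, so is $F$. But then $H\leq FD\to0$ at the centre, contrary to \eqref{eq:Hpos}.
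\end{proof}

\begin{lemma}\label{lem:liminf}
We have $\liminf_{r\to0}\eta>0$.
\end{lemma}

\begin{proof}
Let $\Phi:=\log\eta-\Lambda\xi$. At points where $r\leq1$ and $\zeta\leq\frac12$, \eqref{eq:xieta}, \eqref{eq:p2} and \eqref{eq:p5} give
\begin{equation}\label{eq:Phi}
\dot\Phi\geq2-\Lambda\eta-C\zeta.
\end{equation}
Since $\xi$ is bounded, Lemma~\ref{lem:limsup} provides a number $\Phi_0$ and radii $r_j\to0$ with $\Phi(r_j)>\Phi_0$. Decreasing $\Phi_0$, we may assume that
\[
e^{\Phi_0}\leq\eta\leq1/\Lambda\qquad\text{whenever }r\leq1\text{ and }\Phi=\Phi_0.
\]
At such points $\zeta\lesssim re^{-7\Phi_0/2}$ by \eqref{eq:p5}. So there is $\bar r>0$ such that, by \eqref{eq:Phi}, $\dot\Phi>0$ whenever $r\leq\bar r$ and $\Phi=\Phi_0$. Hence $\Phi>\Phi_0$ on $[r_j,\bar r]$ for all large $j$, and $\eta>e^{\Phi_0}$ on $(0,\bar r]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:centre}]
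The finiteness of $K$ is part of \eqref{eq:Hpos}. By Lemma~\ref{lem:liminf} and \eqref{eq:p5}, $\omega\lesssim\zeta\lesssim r$ near the centre. Therefore $b=1/\theta+O(r)$ for some $\theta\in(0,\infty)$. It follows that $x\asymp y\asymp1$, and in particular $U_0=-\infty$. Moreover $Q/D\leq b/F\lesssim r^2$ by \eqref{eq:elem} and \eqref{eq:lowerFM}. Since $\mathrm dE\asymp\mathrm dr/r$, the functions $\tau(E)-E/\theta$ and $\sigma(E)$ in \eqref{eq:explicit} have finite limits as $E\to-\infty$.

Because $\tau\to-\infty$, $A>0$ and $1\in\supp\mu$, formula \eqref{eq:explicit} shows that $W/F\to1$. Hence $-F'/F\to1/\theta$, and $F(E+w)/F(E)\to e^{-w/\theta}$ for each $w>0$. By \eqref{eq:gamma} this ratio is at most $e^{-aw/\theta}$. Dominated convergence in \eqref{eq:Rprime} gives
\begin{equation}\label{eq:RF}
\cR\sim\sqrt{\pi/2}\;\theta^{3/2}F,\qquad\beta\to1.
\end{equation}

The pair $(\xi,\eta)$ stays in a compact subset of $(0,\infty)^2$ as $s\to-\infty$. By \eqref{eq:xieta}, every sequence of its translates by $s_j\to-\infty$ has a subsequence converging to a solution on $\R$, in the same compact set, of
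\[
\dot\xi=\eta-\xi,\qquad\dot\eta=\eta(2-\xi).
\]
For this system $V=\frac12(\xi-2)^2+\eta-2-2\log(\eta/2)\geq0$ satisfies $\dot V=-(\xi-2)^2$. On the $\alpha$-limit set of such a solution $V$ is constant, so that $\xi=2$, then $\eta=2$, and $V=0$. As $V$ is nonincreasing, it vanishes along the whole solution. We conclude that $(\xi,\eta)\to(2,2)$, which means $x\to2\theta$ and $y\to2\theta$.

The argument for \eqref{eq:RF} also applies to $f(\cdot,m)$, and shows that $\rho_m$ is asymptotic to a positive multiple of $e^{-mU/\theta}$. Since $U\sim2\theta\log r$, we get $\rho_m=r^{-2m+o(1)}$. This proves (i).

By \eqref{eq:RF} and $\zeta\to0$ we have $G\sim\theta F\sim\sqrt{8\theta/\pi}\,r^{-2}$. From \eqref{eq:Qr} and $\mathrm dE\sim2\theta\de r/r$,
\[
Q'\sim r^3\int_0^1\bigl(4\theta\log\tfrac1z\bigr)^{1/2}z^2\de z=\frac{\sqrt{\pi\theta}}{3\sqrt3}\,r^3,\qquad D\sim\frac{4\sqrt2}{3\sqrt3}\,\theta^2r.
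\]
Consequently
\[
\frac{\mathrm db}{\mathrm dr}=\frac xr\,\frac{HQ'}{D^2}\longrightarrow\frac{3\sqrt{3\pi}}{16}\,\frac{L}{\theta^{5/2}}.
\]
With $L=\frac23K$ this is \eqref{eq:second}.
\end{proof}

\section{Decay of the profiles at infinity}\label{sect:halo}

It remains to describe the halo, where the potential is Keplerian up to a very small error.

\begin{theorem}[Halo]\label{thm:halo}
Let $k=\pi/(6\sqrt2\,D(0))$. For every $m\in[a,1]$ there is $B_0(m)>0$ such that
\begin{equation}\label{eq:fhalo}
f(E,m)\sim B_0(m)\,e^{-k/\sqrt{|E|}}\qquad\text{as }E\uparrow0,
\end{equation}
and statement \textup{(ii)} of Theorem~\ref{thm:main} holds with $B=2\sqrt\pi\,k^{-3/2}B_0$.
\end{theorem}

\begin{proof}
For $r\geq1$ we have $U'\asymp r^{-2}$, and $Q\gtrsim r^{3/2}$ by \eqref{eq:p1}. As $D\leq D(0)<\infty$, \eqref{eq:Fprime} gives $-\frac{\mathrm d}{\mathrm dr}\log F\gtrsim r^{-1/2}$. Thus $F$ and $\rho$ are $O(e^{-\sqrt r/C})$. Integrating twice and increasing $C$,
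\begin{equation}\label{eq:kepler}
0\leq U(r)+\frac1r\lesssim e^{-\sqrt r/C}\qquad\text{for }r\geq1.
\end{equation}
The phase volume of the potential $-1/r$ is $Q_K(E)=\frac{\pi}{12\sqrt2}|E|^{-3/2}$. By the mean value theorem, for all $E<0$,
\[
0\leq Q_K(E)-Q(E)\leq\int_0^\infty\Bigl(U(r)+\frac1r\Bigr)\Bigl(\frac2r\Bigr)^{1/2}r^2\de r<\infty.
\]
Combining this with the last bound in \eqref{eq:elem}, we obtain
\[
-\partial_E\log f=\frac{mM+Q}{D}=\frac k2|E|^{-3/2}+O(|E|^{-1/2})\qquad\text{as }E\uparrow0.
\]
The error term is integrable, and \eqref{eq:fhalo} follows.

Put $u=|U(r)|$. Then
\[
\rho_m(r)\sim B_0(m)\int_0^u\sqrt{2w}\,e^{-k(u-w)^{-1/2}}\de w.
\]
By convexity $(u-w)^{-1/2}\geq u^{-1/2}+\frac12u^{-3/2}w$. We may therefore substitute $w=2u^{3/2}w'/k$ and use dominated convergence, which gives
\[
\rho_m(r)\sim2\sqrt\pi\,k^{-3/2}B_0(m)\,u^{9/4}e^{-k/\sqrt u}.
\]
Finally $u^{-1/2}=\sqrt r+o(1)$ by \eqref{eq:kepler}.
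\end{proof}

We can now assemble the results of the previous sections.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A profile exists by Theorem~\ref{thm:limit}. For an arbitrary profile, Theorem~\ref{thm:centre} gives $U_0=-\infty$, statement (i) and \eqref{eq:second}, while Theorem~\ref{thm:halo} gives (ii). The assertions on $H$ in (iii) are contained in \eqref{eq:Hpos}. Letting $E\uparrow0$ in \eqref{eq:virial}, we see that the potential energy is
\[
-\int_0^\infty\rho(r)N(r)\,r\de r=-3S(0)=-2K.
\]
So the total energy is $-K$, which completes (iii).

To prove (iv), let $m>m'$ and $r_1<r_2$. By \eqref{eq:explicit}, the ratio $\psi(E):=f(E,m)/f(E,m')$ is strictly decreasing. On $(U(r_1),0)$ the function
\[
\phi(E):=\biggl(\frac{(E-U(r_2))_+}{E-U(r_1)}\biggr)^{1/2}
\]
is nondecreasing and not constant. Let $\langle\cdot\rangle$ denote the average over this interval with weight $\sqrt{E-U(r_1)}\,f(E,m')$. Chebyshev's inequality for oppositely ordered functions gives
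\[
\frac{\rho_m(r_2)}{\rho_{m'}(r_2)}=\frac{\langle\phi\psi\rangle}{\langle\phi\rangle}<\langle\psi\rangle=\frac{\rho_m(r_1)}{\rho_{m'}(r_1)}.
\]
The limits of $\rho_m/\rho_{m'}$ at $0$ and at $\infty$ follow from (i) and (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT08} J.~Binney and S.~Tremaine, \emph{Galactic Dynamics}, 2nd ed., Princeton University Press, 2008.

\bibitem{Cha39} S.~Chandrasekhar, \emph{An Introduction to the Study of Stellar Structure}, University of Chicago Press, 1939.

\bibitem{GH96} M.~Giersz and D.~C. Heggie, \emph{Statistics of $N$-body simulations. III. Unequal masses}, Mon. Not. R. Astron. Soc., 279 (1996), pp.~1037--1056; arXiv:astro-ph/9506143.

\bibitem{Goo84} J.~Goodman, \emph{Homologous evolution of stellar systems after core collapse}, Astrophys. J., 280 (1984), pp.~298--312.

\bibitem{Heg14} D.~C. Heggie, \emph{Michel H\'enon's contributions to collisional stellar systems}, arXiv:1411.4936 (2014).

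\bibitem{HS88} D.~C. Heggie and D.~Stevenson, \emph{Two homological models for the evolution of star clusters}, Mon. Not. R. Astron. Soc., 230 (1988), pp.~223--241.

\bibitem{Hen61} M.~H\'enon, \emph{Sur l'\'evolution dynamique des amas globulaires}, Ann. Astrophys., 24 (1961), p.~369; English translation by F.~Renaud, arXiv:1103.3499.

\bibitem{Hen65} M.~H\'enon, \emph{Sur l'\'evolution dynamique des amas globulaires. II. L'amas isol\'e}, Ann. Astrophys., 28 (1965), p.~62; English translation by F.~Renaud, arXiv:1103.3498.

\bibitem{Hen75} M.~H\'enon, \emph{Two recent developments concerning the Monte Carlo method}, in Dynamics of Stellar Systems, IAU Symposium 69, Reidel, 1975, p.~133.

\bibitem{Ito20} Y.~Ito, \emph{Self-similar orbit-averaged Fokker--Planck equation for isotropic spherical dense clusters (i) accurate pre-collapse solution}, arXiv:2003.12196 (2020).

\bibitem{KLG98} S.~S. Kim, H.~M. Lee, and J.~Goodman, \emph{Two-component Fokker--Planck models for the evolution of isolated globular clusters}, Astrophys. J., 495 (1998), p.~786; arXiv:astro-ph/9711108.

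\bibitem{LBE80} D.~Lynden-Bell and P.~P. Eggleton, \emph{On the consequences of the gravothermal catastrophe}, Mon. Not. R. Astron. Soc., 191 (1980), pp.~483--498.

\bibitem{Pav26} V.~Pavl\'ik, \emph{When self-similarity meets mass spectrum and anisotropy}, Astron. Astrophys., 708 (2026), A69; arXiv:2603.04492.

\bibitem{Spi69} L.~Spitzer, Jr., \emph{Equipartition and the formation of compact nuclei in spherical stellar systems}, Astrophys. J., 158 (1969), p.~L139.

\bibitem{Vas17} E.~Vasiliev, \emph{A new Fokker--Planck approach for relaxation-driven evolution of galactic nuclei}, Astrophys. J., 848 (2017), 10; arXiv:1709.04467.

\end{thebibliography}

\end{document}
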